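\documentclass[10pt, twoside]{amsart}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{natbib}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand*{\QEDB}{\hfill\ensuremath{\square}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\df}{\mathrm{df}}
\newcommand{\dfS}{\mathrm{df}_{\mathrm{S}}}
\newcommand{\dv}{\mathrm{div}}
\newcommand{\lasso}{\hat{\mu}_{\mathrm{lasso}}}
\newcommand{\lols}{\hat{\mu}_{\textnormal{l-OLS}}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{ass}[theo]{Assumption}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{exam}[theo]{Example}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Degrees of freedom by integration along lines]{Degrees of freedom for
piecewise Lipschitz estimators by integration along lines}
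\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The degrees of freedom of a piecewise Lipschitz estimator of a Gaussian mean is
its expected divergence plus a surface integral of its jumps. Mikkelsen and
Hansen derived this representation from the theory of sets of finite perimeter.
A short proof is given that uses none of that theory and does not take the
Gauss--Green formula for granted. It integrates along lines and then lets the
direction of the lines vary. A counterexample shows that the original formula
needs a correction where three or more regions touch. The corrected formula is
proved under the original assumptions, and it coincides with the original one
for semialgebraic partitions, among them those of lasso-OLS and best subset
selection. The identity used to estimate the risk of lasso-OLS is also reproved
in a few lines.
\end{abstract}

\maketitle

\section{Introduction}

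In a Gaussian model the training error of an estimator is turned into a risk
estimate by adding a covariance penalty, known as the degrees of freedom, see
\cite{Ye} and \cite{Efron}. For almost differentiable estimators the lemma of
\cite{Stein} identifies this penalty with the expected divergence, and
\cite{TT} used the lemma to treat the lasso with an arbitrary design matrix.

An estimator that first selects variables and then refits will typically jump
when the selected set changes, and the divergence does not register these jumps.
\cite{Tib} added jump terms to Stein's lemma one coordinate at a time, and
\cite{HS} treated metric projections onto closed sets. \cite{MH} considered
estimators that are locally Lipschitz on each of finitely many regions. Their
main result, Theorem 2.4, expresses the missing contribution as an integral over
the boundaries between the regions. (All references are to the arXiv version.)

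Those boundaries are only required to satisfy a bound on their Hausdorff
measure, and the proof in \cite{MH} draws on correspondingly deep results:
Federer's criterion for finite perimeter, the Gauss--Green theorem of
\cite{Fed45} and \cite{DG}, De Giorgi's blow-up theorem, and the comparison of
the reduced and the measure theoretic boundary. It also uses Kirszbraun's
extension theorem. The first four are among the final results of Chapter 5 in
\cite{EG}, where they are built on compactness in $BV$, isoperimetric
inequalities and rectifiability. Quoting the structure theorem for Caccioppoli
partitions, Theorem 4.17 in \cite{AFP}, would shorten the text, but that theorem
rests on the same foundations.

Our first contribution is a proof that needs none of these results. Its only
inputs about Hausdorff measure are that projections do not increase it and that
its upper density is at most one. The key observation is that a directional
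derivative is linear in the direction. This forces almost all lines through a
boundary point to cross the boundary in the way they would cross a hyperplane,
and so produces the normal vector. The required Gauss--Green formula follows in
about a page. The regions are then glued together by the single identity
$\sum_i \eta_i = 0$ for their normals, which replaces the blow-up lemma of
\cite{MH}.

Several ingredients are borrowed. Integration along coordinate lines is the
method of \cite{Stein} and \cite{Tib}, and slicing is a standard tool for $BV$
functions, see Section 3.11 in \cite{AFP}. The closest precedent we know for
varying the direction is \cite{AT}, who study points that are jumps of the slices
in many directions and proceed by a rectifiability criterion. The rescaled test
function in the last step of Lemma \ref{lem:GG} is familiar from the usual proof
of De Giorgi's theorem, and the cut-off at infinity is as in \cite{MH}. We are
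not aware of an earlier derivation of the normal from the linearity argument
above.

Our second contribution is a correction. Read literally, Theorem 2.4 in \cite{MH}
is false, as Example \ref{exam:counter} shows. A factor $1/2$ must be replaced by
the reciprocal of the number of regions touching the point of integration.
Theorem \ref{theo:main} is this corrected statement, with no additional
assumption. It gives the original formula whenever that formula is true, and
neither of the two applications in \cite{MH} is affected.

Section \ref{sec:lols} contains a direct proof of the second result of \cite{MH},
which concerns lasso-OLS. The complete proof of Theorem \ref{theo:main} is in
Appendix \ref{sec:proof}.

\section{The representation of degrees of freedom}

Let $Y \sim \mathcal{N}(\mu, \sigma^2 I)$ take values in $\R^n$, and let $\psi$ be
its density. We write $B(x,r)$ for a closed ball, $D$ for differentiation in $y$,
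and $\Hn$ for Hausdorff measure, normalised to agree with Lebesgue measure on
hyperplanes. For an estimator $\hat\mu : \R^n \to \R^n$ the degrees of freedom and
Stein's degrees of freedom are
\[
\df(\hat\mu) \coloneqq \int \frac{\langle y - \mu, \hat\mu(y)\rangle}{\sigma^2}\,
\psi(y)\, dy = -\int \langle D\psi, \hat\mu\rangle\, dy,
\qquad
\dfS(\hat\mu) \coloneqq \int \psi\, \dv(\hat\mu)\, dy .
\]
The normal vectors are the usual measure theoretic ones, see 4.5.5 in
\cite{Fed69} or Section 5.7.2 in \cite{EG}.

\begin{defi} \label{defi:normal}
A unit vector $e$ is the measure theoretic outer unit normal of an open set $U$ at
$x$ if the function $w \mapsto 1_U(x + rw)$ converges in $L^1_{\mathrm{loc}}(\R^n)$
to $1_{(\langle w, e\rangle < 0)}$ as $r \downarrow 0$. We then put $\eta(x) = e$.
If there is no such vector we put $\eta(x) = 0$.
\end{defi}

Clearly $e$ is unique, $\eta$ vanishes outside $\partial U$, and $U$ has Lebesgue
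density $1/2$ at every point where $\eta \neq 0$. The hypotheses below are those of
Assumption 2.2 in \cite{MH}.

\begin{ass} \label{ass:main}
There are disjoint open sets $U_1, \ldots, U_N$, whose closures cover $\R^n$, such
that $\hat\mu = \sum_i 1_{U_i} \hat\mu_i$ and, for every $i$,
\begin{enumerate}[(a)]
\item $\hat\mu_i$ is a locally Lipschitz map from $\overline{U}_i$ to $\R^n$;
\item $\psi\, \dv(\hat\mu_i)$ is integrable over $U_i$, and $\|\hat\mu_i\|$ has at
most polynomial growth on $U_i$;
\item $\Hn(\partial U_i \cap B(0,r))$ has at most polynomial growth in $r$.
\end{enumerate}
\end{ass}

Let $\eta_i$ be the normal of $U_i$, and define
\[
\Gamma \coloneqq \bigcup_i \partial U_i, \qquad
\kappa(y) \coloneqq \#\{ i \mid y \in \overline{U}_i \}, \qquad
F_{ij} \coloneqq \{ y \mid \eta_i(y) \neq 0,\ \eta_j(y) \neq 0 \}.
\]
The set $\Gamma$ is the complement of $\bigcup_i U_i$, and it has Lebesgue measure
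zero by (c). For $i \neq j$ we have
$F_{ij} \subseteq \overline{U}_i \cap \overline{U}_j = \partial U_i \cap \partial U_j$.

\begin{theo} \label{theo:main}
Under Assumption \ref{ass:main},
\begin{align}
\df(\hat\mu) - \dfS(\hat\mu)
&= \sum_{i \neq j} \int_{\overline{U}_i \cap \overline{U}_j} \frac{1}{\kappa}\,
\langle \hat\mu_j - \hat\mu_i, \eta_i \rangle\, \psi \, d\Hn \label{eq:kappa} \\
&= \frac{1}{2} \sum_{i \neq j} \int_{F_{ij}}
\langle \hat\mu_j - \hat\mu_i, \eta_i \rangle\, \psi \, d\Hn , \label{eq:faces}
\end{align}
and all the integrals converge absolutely.
\end{theo}

The formula stated in \cite{MH} is
\begin{equation} \label{eq:MH}
\df(\hat\mu) - \dfS(\hat\mu) = \frac{1}{2} \sum_{i \neq j}
\int_{\overline{U}_i \cap \overline{U}_j}
\langle \hat\mu_j - \hat\mu_i, \eta_i \rangle\, \psi \, d\Hn .
\end{equation}

\begin{rem} \label{rem:compare}
The three formulas are related as follows.
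\begin{enumerate}[a)]
\item {\bf The exact difference.} By \eqref{eq:kappa}, formula \eqref{eq:MH} holds
if and only if
\[
\sum_{i \neq j} \int_{\overline{U}_i \cap \overline{U}_j \cap (\kappa \geq 3)}
\Big(\frac{1}{2} - \frac{1}{\kappa}\Big)
\langle \hat\mu_j - \hat\mu_i, \eta_i \rangle\, \psi \, d\Hn = 0 .
\]
By \eqref{eq:faces} it always holds if the common boundary of $U_i$ and $U_j$ is
understood as $F_{ij}$.
\item {\bf Selection estimators.} In particular, \eqref{eq:MH} holds if
$(\kappa \geq 3)$ is an $\Hn$ null set. Lemma \ref{lem:alg} shows that this is so
when the regions are semialgebraic, as they are for lasso-OLS and for best subset
selection.
\item {\bf The source of the discrepancy.} Lemma A.2(c) in \cite{MH} asserts that
the normals vanish $\Hn$ almost everywhere on $(\kappa \geq 3)$, which would give
\eqref{eq:MH}. The argument given there shows only that three \emph{reduced}
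boundaries cannot meet. A third region may still touch an interface while having
density zero on it.
\end{enumerate}
\end{rem}

\begin{exam}[Three regions touching along a segment] \label{exam:counter}
Let $n = 2$. Let $U_3$ be the union of the open discs with centres
$(l 2^{-k}, 2^{-k})$ and radii $8^{-k}$, for $k \geq 1$ and $l = 0, \ldots, 2^k$.
Their closures are disjoint and lie in the open upper half plane. The discs
accumulate on $L = [0,1] \times \{0\}$, and their circumferences have a finite sum.
Put
\[
U_1 = (y_2 < 0), \qquad U_2 = (y_2 > 0) \setminus \overline{U}_3, \qquad
\hat\mu_1 = 0, \qquad \hat\mu_2 = \hat\mu_3 = e_2,
\]
where $e_2 = (0,1)$. The set $\Gamma$ consists of the circles and the axis
$H = (y_2 = 0)$, so Assumption \ref{ass:main} holds. Since
$\hat\mu = 1_{(y_2 > 0)} e_2$ almost everywhere, we have $\dfS(\hat\mu) = 0$, and
integration in $y_2$ gives $\df(\hat\mu) = \int_H \psi \, d\mathcal{H}^1$.

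A ball of radius $r$ centred on $H$ only meets discs with $2^{-k} \leq 2r$, and
these have total area $O(r^5)$. Hence $\eta_1 = e_2$, $\eta_2 = -e_2$ and
$\eta_3 = 0$ on $H$. In \eqref{eq:MH} the pairs $(1,2)$ and $(2,1)$ together
contribute $\int_H \psi \, d\mathcal{H}^1$, the pair $(1,3)$ contributes
$\frac{1}{2}\int_L \psi \, d\mathcal{H}^1$, and the other pairs contribute zero.
The right hand side of \eqref{eq:MH} is thus too large, for every $\mu$ and
$\sigma$. In \eqref{eq:kappa} the three contributions on $L$ each have weight
$1/3$, and the total is correct. \QEDB
\end{exam}

\section{Degrees of freedom for lasso-OLS} \label{sec:lols}

Theorem 3.2 in \cite{MH} is the basis of their risk estimate for lasso-OLS. They
obtain it from \eqref{eq:MH} and an analysis of the faces of the selection events.
We show that no boundary integral is needed.

Let $X$ be any $n \times p$ matrix and let $\lambda > 0$. The lasso fit is
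$\lasso^\lambda(y) = X\hat\beta$, where $\hat\beta$ minimises
$\frac{1}{2}\|y - X\beta\|_2^2 + \lambda \|\beta\|_1$. Let $\widehat{S}^\lambda(y)$
be the span of the columns of $X$ selected by $\hat\beta$. Then
$\lols^\lambda(y) \coloneqq \Pi_{\widehat{S}^\lambda(y)}\, y$, with $\Pi$ denoting
orthogonal projection. We use the following results from Section 3 in \cite{TT}.
The lasso fit is unique and $1$-Lipschitz in $y$. For almost all $y$ the space
$\widehat{S}^\lambda(y)$ is independent of the choice of $\hat\beta$ and locally
constant, and $D\lasso^\lambda(y) = \Pi_{\widehat{S}^\lambda(y)}$. Consequently,
by the classical Stein's lemma,
\begin{equation} \label{eq:h}
h(\lambda) \coloneqq \df(\lasso^\lambda) = E \dim \widehat{S}^\lambda(Y)
= \dfS(\lols^\lambda).
\end{equation}

\begin{theo}
The function $h$ is differentiable, and
\[
\df(\lols^\lambda) = \dfS(\lols^\lambda) - \lambda\, \partial_\lambda \dfS(\lols^\lambda).
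\]
\end{theo}

\begin{proof}
Fix $\lambda$ and put $M = \lasso^\lambda$. Rescaling the objective gives
$\lasso^{s\lambda}(y) = s M(y/s)$ for $s > 0$. For almost all $y$, therefore,
\[
\frac{\lasso^{s\lambda}(y) - M(y)}{s - 1} \longrightarrow M(y) - DM(y)\, y
= M(y) - \lols^\lambda(y) \qquad \text{as } s \to 1 .
\]
The quotient has norm at most $2\|y\|$, because $M$ is $1$-Lipschitz and
$M(0) = 0$. Apply the linear functional $\df$ and use dominated convergence to get
$\lambda h'(\lambda) = h(\lambda) - \df(\lols^\lambda)$. By \eqref{eq:h} this is the
claim.
\end{proof}

The scaling in $\lambda$ is also used in \cite{MH}, and the idea of expressing the
refit through the Jacobian of the lasso is found in \cite{CLEAR}.

\section{Discussion}

The representation of degrees of freedom has been obtained from the fundamental
theorem of calculus on lines, without establishing any regularity of the
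boundaries. The proof has two independent parts. Lemma \ref{lem:GG} concerns a
single region and replaces the theory of finite perimeter. The passage to a
partition is a short computation, which is all that a reader willing to quote the
Gauss--Green formula needs.

The brevity of Lemma \ref{lem:GG} comes from Assumption \ref{ass:main}(c), which
bounds the topological boundary and so makes almost every line meet it in isolated
points. We do not recover De Giorgi's theory for general sets of finite perimeter,
and we do not treat the relaxation of (c) to reduced boundaries mentioned in
Remark 2.3 of \cite{MH}.

\appendix
\section{Auxiliary results and proofs}

\subsection{Semialgebraic regions}

The following lemma is only used in Remark \ref{rem:compare}. It applies when the
$U_i$ are semialgebraic, with $P$ the product of the nonzero polynomials that
define them.

\begin{lem} \label{lem:alg}
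If $\Gamma \subseteq (P = 0)$ for a nonzero polynomial $P$, then
$\Hn(\kappa \geq 3) = 0$.
\end{lem}

\begin{proof}
We may take $P$ without repeated factors. Then $P$ and its partial derivatives have
no common factor, so $(P = 0,\ DP = 0)$ is an algebraic set of dimension at most
$n-2$ and hence $\Hn$ null. Any other point $x \in \Gamma$ has, by the implicit
function theorem, an open neighbourhood $W$ in which $W \setminus (P = 0)$ is dense
and has two connected components. Each component is covered by the disjoint open
sets $U_i$ and thus lies in one of them. No further $U_i$ can meet $W$, so
$\kappa(x) \leq 2$. Outside $\Gamma$ we have $\kappa = 1$.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}} \label{sec:proof}

We use two basic facts about Hausdorff measure, neither of which requires any
regularity of the sets involved. Let $\omega$ be the volume of the unit ball in
$\R^{n-1}$, with $\omega = 1$ for $n = 1$.

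\begin{enumerate}[(F1)]
\item For a Borel set $A$ and a unit vector $v$, the number of points of $A$ on the
line $z + \R v$ is a Lebesgue measurable function of $z \in v^\perp$, and
\[
\int_{v^\perp} \#\big(A \cap (z + \R v)\big)\, dz \leq \Hn(A).
\]
See 2.10.10--2.10.11 in \cite{Fed69}. The inequality follows by cutting $A$ into
small pieces and projecting each piece onto $v^\perp$.
\item Let $m$ be the restriction of $\Hn$ to a closed set, and suppose that $m$ is
finite on bounded sets. For a bounded Borel function $g \geq 0$ and $m$ almost all
$x$,
\[
\limsup_{r \downarrow 0}\ r^{1-n} \int_{B(x,r)} g \, dm \leq \omega\, g(x).
\]
Indeed, at $m$ almost all $x$ the $m$-average of $g$ over $B(x,r)$ tends to $g(x)$,
and $\limsup_{r \downarrow 0} r^{1-n} m(B(x,r)) \leq \omega$. These are the
Lebesgue--Besicovitch theorem and the upper density bound, Theorem 1 in Section
1.7.1 and Theorem 2 in Section 2.3 of \cite{EG}. For $n = 1$ both are trivial.
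\end{enumerate}

\begin{lem} \label{lem:GG}
Let $U$ be an open set with normal $\eta$, and suppose that the restriction $m$ of
$\Hn$ to $\partial U$ is finite on bounded sets. Then $\eta$ is $m$-measurable, and
for every Lipschitz function $f : \overline{U} \to \R$ with bounded support
\[
\int_U Df \, dy = \int f \eta \, dm .
\]
\end{lem}

\begin{proof}
For a unit vector $v$ put $\chi(x,v) = 1$ if
\begin{equation} \label{eq:exit}
x - tv \in U \quad \text{and} \quad x + tv \notin U
\end{equation}
for all sufficiently small $t > 0$, and put $\chi(x,v) = 0$ otherwise. Thus $\chi$
indicates that a line with direction $v$ leaves $U$ at $x$. It is a Borel function
of $(x,v)$, since requiring \eqref{eq:exit} for all $t \in [1/l, 1/k]$ defines the
intersection of an open and a closed set.

\smallskip
\emph{Step 1: integrate along lines.} Fix $v$. By (F1) the Borel measure
\[
A \mapsto \int_{v^\perp} \#\big(A \cap \partial U \cap (z + \R v)\big)\, dz
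\]
is at most $m$, so it has a density $\rho_v$ with respect to $m$ with
$0 \leq \rho_v \leq 1$. In particular, almost every line $\ell = z + \R v$ meets
$\partial U$ in a locally finite set. This set cuts $\ell$ into open intervals, each
contained in $U$ or disjoint from it, and the fundamental theorem of calculus gives
\[
\int_{U \cap \ell} \partial_v f \, d\mathcal{H}^1
= \sum_{x \in \partial U \cap \ell} f(x) \big(\chi(x,v) - \chi(x,-v)\big).
\]
(At a point with $U$ on both sides the two endpoint terms cancel.) Integration over
$z$ yields
\begin{equation} \label{eq:lines}
\int_U \partial_v f \, dy = \int f j_v \, dm, \qquad
j_v \coloneqq \big(\chi(\cdot, v) - \chi(\cdot, -v)\big) \rho_v \leq \chi(\cdot, v).
\end{equation}
Let $\xi = (j_{e_1}, \ldots, j_{e_n})$, where $e_1, \ldots, e_n$ is the standard
basis. Then $\xi$ is a bounded Borel field with
\begin{equation} \label{eq:xi}
\int_U Df \, dy = \int f \xi \, dm ,
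\end{equation}
and it remains to show that $\xi = \eta$ $m$ almost everywhere.

\smallskip
\emph{Step 2: vary the direction.} For $f \in C_c^\infty(\R^n)$ we have
$\partial_v f = \langle Df, v\rangle$. Comparing \eqref{eq:lines} with \eqref{eq:xi}
shows, for each $v$, that $\langle \xi, v\rangle = j_v \leq \chi(\cdot, v)$ holds $m$
almost everywhere. By Fubini's theorem, $m$ almost all $x$ therefore satisfy
\begin{equation} \label{eq:key}
\langle \xi(x), v\rangle \leq \chi(x,v) \qquad \text{for almost all unit vectors } v .
\end{equation}
Fix such an $x$ at which (F2) also holds for $g = \|\xi\|$. Since $\chi \leq 1$, we
get $\|\xi(x)\| \leq 1$ from \eqref{eq:key}.

Suppose that $\xi(x) \neq 0$. For almost all $w \in \R^n$ with
$\langle \xi(x), w\rangle > 0$, \eqref{eq:key} forces $\chi(x, w/\|w\|) = 1$, so that
$x + rw \notin U$ and $x - rw \in U$ for all small $r > 0$. Hence
$1_U(x + rw) \to 1_{(\langle \xi(x), w\rangle < 0)}$ for almost all $w \in \R^n$. By
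bounded convergence the limit also holds in $L^1_{\mathrm{loc}}$, that is,
\begin{equation} \label{eq:direction}
\xi(x) \neq 0 \quad \Longrightarrow \quad \eta(x) = \xi(x)/\|\xi(x)\| .
\end{equation}

\smallskip
\emph{Step 3: determine the length.} Suppose that $\eta(x) = e \neq 0$. Take
$\varphi \in C_c^\infty(\R^n)$ with $0 \leq \varphi \leq 1_{B(0,1)}$, and apply
\eqref{eq:xi} to $f(y) = \varphi((y - x)/r)$. By Definition \ref{defi:normal}, as
$r \downarrow 0$,
\begin{align*}
r^{1-n} \int_{B(x,r)} \|\xi\| \, dm
&\geq r^{1-n} \int f \langle \xi, e\rangle \, dm
= \int 1_U(x + rw)\, \partial_e \varphi(w) \, dw \\
&\longrightarrow \int_{(\langle w, e\rangle < 0)} \partial_e \varphi(w) \, dw
= \int_{e^\perp} \varphi(z) \, dz .
\end{align*}
The last integral can be made arbitrarily close to $\omega$, so (F2) gives
$\|\xi(x)\| \geq 1$. Thus $\|\xi(x)\| = 1$, and $\xi(x) = \eta(x)$ by
\eqref{eq:direction}. If instead $\eta(x) = 0$, then $\xi(x) = 0$, again by
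\eqref{eq:direction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
Choose $g \in C_c^\infty(\R^n)$ equal to $1$ near the origin, and put
$g_r(y) = g(y/r)$. The coordinates of $g_r \psi \hat\mu_i$ are Lipschitz on
$\overline{U}_i$ with bounded support, so Lemma \ref{lem:GG} gives
\[
\int_{U_i} \Big( g_r \psi\, \dv(\hat\mu_i) + g_r \langle D\psi, \hat\mu_i\rangle
+ \psi \langle Dg_r, \hat\mu_i\rangle \Big)\, dy
= \int_{\partial U_i} g_r \psi \langle \hat\mu_i, \eta_i\rangle \, d\Hn .
\]
The polynomial bound on $\hat\mu_i$ extends to $\partial U_i$ by continuity. Summing
over shells of unit width and using (c), we see that $\psi \|\hat\mu_i\|$ is
$\Hn$-integrable over $\partial U_i$. This proves the absolute convergence claimed
in the theorem, and together with (b) it allows us to let $r \to \infty$ by
dominated convergence. Summation over $i$ gives
\begin{equation} \label{eq:b}
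\df(\hat\mu) - \dfS(\hat\mu) = \int_\Gamma b\, \psi \, d\Hn, \qquad
b(y) \coloneqq - \sum_{i :\, \eta_i(y) \neq 0} \langle \hat\mu_i(y), \eta_i(y)\rangle .
\end{equation}

Next, for $f \in C_c^\infty(\R^n)$, Lemma \ref{lem:GG} gives
\[
\int_\Gamma f \sum_i \eta_i \, d\Hn = \sum_i \int_{U_i} Df \, dy
= \int_{\R^n} Df \, dy = 0 .
\]
Hence $\sum_i \eta_i(y) = 0$ for $\Hn$ almost all $y \in \Gamma$. Fix such a $y$, and
let $I$ be any set of indices with
$\{ i \mid \eta_i(y) \neq 0\} \subseteq I \subseteq \{ i \mid y \in \overline{U}_i\}$.
At $y$ we then have
\[
\sum_{i,j \in I,\ i \neq j} \langle \hat\mu_j - \hat\mu_i, \eta_i\rangle
= \Big\langle \sum_{j \in I} \hat\mu_j, \sum_{i \in I} \eta_i \Big\rangle
- |I| \sum_{i \in I} \langle \hat\mu_i, \eta_i\rangle = |I|\, b .
\]
The largest choice of $I$ has $|I| = \kappa(y)$, which turns \eqref{eq:b} into
\eqref{eq:kappa}. The smallest choice has $|I| \leq 2$, because the corresponding
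regions are disjoint and have density $1/2$ at $y$. It has $|I| \neq 1$, because the
normals sum to zero. Thus $|I| = 2$, or else $I$ is empty and $b(y) = 0$. This turns
\eqref{eq:b} into \eqref{eq:faces}.
\end{proof}

\end{document}
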